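\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\w}{\omega}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Nm}{\operatorname{Nm}}
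\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title[The size of the Magnus subgroup quotients]{The size of the successive quotients of the higher-order Magnus filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNeill filtered the Magnus kernel of a genus $g$ surface with one boundary component by subgroups $M_k$, and proved that $M_k/M_{k+1}$ has infinite rank for $g\ge3$. We determine how large these quotients are. Each embeds in a group $D_k$ of equivariant symplectic derivations, which is a finitely generated module over a ring of symmetric Laurent polynomials. For $g\ge 3$ and every $k\ge2$ we show that the image contains $\Delta D_k$ for a nonzero polynomial $\Delta$. The part of the image of diameter at most $N$ has rank asymptotic to $\frac1k(2g-1)^{k+1}(k+1)^{2g-1}N^{2gk}$, while the cokernel grows exactly like $N^{2g(k-1)}$. For $g=2$ both the image and the cokernel grow like $N^{4k}$. In particular McNeill's theorem holds in genus two, which answers a question of Church and Farb.
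\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $S$ be a compact oriented surface of genus $g$ with one boundary component, and let $\Mod(S)$ be its mapping class group relative to the boundary. With a basepoint on the boundary, $\Mod(S)$ acts on the free group $F=\pi_1(S)$ and fixes the boundary loop $\w$. We write $G'$ for the commutator subgroup of a group $G$ and $G=G_1\supset G_2\supset\cdots$ for its lower central series. The symbol $F'_k$ means $(F')_k$.

The Torelli group $\I$ is the kernel of the action on $H=F/F'$. The \emph{Magnus kernel} is the kernel of the action on $F/F''$, or equivalently of the Magnus representation of $\I$. It is trivial for $g=1$. Suzuki \cite{Suz} proved that it is nontrivial for $g\ge2$, and Church and Farb \cite{CF} proved that its abelianization has infinite rank. McNeill \cite{McN} then introduced an analog of the Johnson filtration for this group.

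\begin{definition}
For $k\ge2$ the \emph{higher-order Magnus subgroup} $M_k$ is the kernel of $\Mod(S)\to\Aut(F/F'_k)$. The \emph{higher-order Magnus homomorphism}
$$\tau'_k:M_k\to\Hom_{\Z[H]}(F'/F'',\,F'_k/F'_{k+1})$$
sends $f$ to the map $x\mapsto f(x)x^{-1}$.
\end{definition}

The main theorem of \cite{McN}, Theorem 5.8, states that for $g\ge3$ the evaluation of $\tau'_k$ at a particular element of $F'/F''$ maps $M_k/M_{k+1}$ onto a torsion free abelian group of infinite rank. The proof exhibits one sequence of independent elements, using a sequence of embedded four-holed spheres. The case $k=2$ is due to Church and Farb. Their argument in genus two does not use $\tau_2'$, and at the end of \cite[Section 3]{CF} they ask whether $\tau'_2$ vanishes identically in that genus.

Habiro and Massuyeau \cite{HM} later placed the maps $\tau'_k$ in a general theory of Johnson homomorphisms. We know of no stronger result on the size of $M_k/M_{k+1}$ than McNeill's. As with the classical Johnson homomorphisms, the basic problem is to find the correct target and to decide how much of it is realized.

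\subsection{Summary of results}

Let $g\ge2$ and $k\ge2$. Recording $f(x)x^{-1}$ for all $x\in F$, rather than only for $x\in F'$, gives a refinement $\tau_k$ of $\tau'_k$ with kernel exactly $M_{k+1}$. Put
$$U_k=\tau_k(M_k)\cong M_k/M_{k+1}.$$
Since mapping classes fix $\w$, the group $U_k$ lies in a group $D_k$ defined by a cyclic symmetry condition (Definition~\ref{D:target}). This is the analog of Morita's group of symplectic derivations \cite{Mor}. Rationally it is spanned by trees with $k+1$ leaves labeled by $F'/F''$, taken up to simultaneous translation by $H$. The trees with a leaf labeled $\w$ determine a subgroup $D_k^\w$. Both are finitely generated torsion free modules over the ring
$$\Lambda=\Z[H^{k+1}/H]^{\fS_{k+1}},$$
where $H$ is embedded diagonally and the symmetric group permutes the factors. Our first theorem says that $\tau_k$ is surjective up to a single denominator.

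\medskip\noindent\textbf{Theorem~\ref{T:generic}.}
\emph{If $g\ge3$, there is a nonzero $\Delta\in\Lambda$ with $\Delta D_k\subset U_k\subset D_k$. If $g\ge2$, there is a nonzero $\Delta\in\Lambda$ with $\Delta D^\w_k\subset U_k$.}
\medskip

The coordinates of an element of $D_k$ are sums of monomials, and a monomial is a $(k+1)$-tuple of points of $H\cong\Z^{2g}$ up to translation. For a subgroup $X\subset D_k$, let $X(N)$ consist of the elements in which all these tuples have diameter at most $N$ in the maximum norm. We write $\asymp$ for equality up to positive constant factors as $N\to\infty$. All implied constants depend only on $g$ and $k$.

\medskip\noindent\textbf{Theorem~\ref{T:growth}.}
\emph{Let $C=\frac1k(2g-1)^{k+1}(k+1)^{2g-1}$. The rank of $D_k(N)$ is $CN^{2gk}+O(N^{2gk-1})$. If $g\ge3$, then}
$$\rk U_k(N)=CN^{2gk}+O(N^{2gk-1}),\qquad \rk \frac{D_k(N)}{U_k(N)}\asymp N^{2g(k-1)}.$$
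\emph{If $g=2$, then}
$$\rk U_k(N)\ge\bigl(1-(\tfrac23)^{k+1}\bigr)CN^{4k}-O(N^{4k-1}),\qquad \rk \frac{D_k(N)}{U_k(N)}\asymp N^{4k}.$$

Thus $\Delta$ cannot be omitted from Theorem~\ref{T:generic}, and the hypothesis $g\ge3$ in its first statement is necessary. We also extend McNeill's theorem to all possible genera and evaluation points. The case $g=k=2$ answers the question of Church and Farb.

\medskip\noindent\textbf{Corollary~\ref{C:infinite}.}
\emph{Let $g\ge2$ and $k\ge2$. For every $u\in F'/F''$ outside $\Z[H]\w$, the map $\tau'_k(-)(u)$ sends $M_k/M_{k+1}$ onto a free abelian group of infinite rank.}
\medskip

We do not determine $U_k$ exactly. Nor do we find the leading coefficient for the cokernel, or for the image when $g=2$.

Several of our tools adapt known ones. The map $\tau_k$ is the cocycle part of the Johnson morphism of \cite{HM}, and a related equivariant theory for handlebody groups is developed in \cite{HM2}. The form $\lambda$ below is a version of the higher intersection form \cite{CP}; its recovery from the boundary word follows an idea of \cite{MT}. The trace in Section~\ref{S:trace} is modeled on those of \cite{BGLM,Mor,ES}. The use of logarithmic limit sets to study invariant ideals is due to Bergman \cite{Ber}, and arithmetic symmetry of character tori was applied to Torelli groups in \cite{DP}.

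\subsection{Outline}
Section 2 develops the intersection form on the universal abelian cover. Section 3 defines $\tau_k$ and its target. Section 4 contains two counting lemmas and two lemmas about the action of $\I$ on tensor powers. In Section 5 we construct elements of $M_k$ by pushing the boundary, spread them through $D_k$ with the Torelli group, and bound the cokernel.

\section{The intersection form on the universal abelian cover}

Throughout, $g\ge2$. Fix a basis $a_1,b_1,\dots,a_g,b_g$ of $F$, also written $x_1,\dots,x_{2g}$, with $\w=\prod[a_i,b_i]$ and $[x,y]=xyx^{-1}y^{-1}$. We write $H$ multiplicatively. Let $R=\Z[H]$, let $Q$ be its fraction field, and let $r\mapsto\bar r$ be the involution inverting $H$. Elements of $F$ act on $R$-modules through $H$. Unmarked tensor products of $R$-modules are over $\Z$ and carry the diagonal action, and a subscript $H$ denotes coinvariants.

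Let $P$ be the homology of the universal abelian cover relative to the lifts of the basepoint. Lifting loops gives a map $x\mapsto\tilde x$ from $F$ to $P$ with $\widetilde{xy}=\tilde x+x\tilde y$. The elements $e_j=\tilde x_j$ form an $R$-basis, and the coordinates of $\tilde x$ are the abelianized Fox derivatives of $x$. The boundary map $\partial:P\to R$ sends $\tilde x$ to $x-1$, and its kernel is $A=F'/F''$. We omit the tilde for elements of $F'$. In particular
$$\w=\sum_i\bigl((1-b_i)\tilde a_i-(1-a_i)\tilde b_i\bigr).$$
The group $\Mod(S)$ acts semilinearly on $P$, and $\I$ acts linearly.

Put $V=Q\otimes_RA$, a space of dimension $2g-1$, and let $V^\cl=V/Q\w$ and $A^\cl=A/R\w$. The coordinates of $\w$ are coprime, so $A^\cl$ is a torsion free $R$-module. If $\pi=F/\langle\!\langle\w\rangle\!\rangle$ is the closed surface group, then $\pi'$ is free and $\pi'/\pi''=A^\cl$.

Define a twisted Magnus expansion $\Theta=\sum\Theta_m:F\to\prod_{m\ge0}P^{\otimes m}$ by
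$$\Theta(x_j)=1+e_j,\qquad\Theta(xy)=\Theta(x)\cdot x\Theta(y).$$
Then $\Theta_1(x)=\tilde x$. The class $q(x)$ of $\Theta_2(x)$ in $(P\otimes P)_H$ satisfies
\begin{equation}\label{E:q}
q(xy)=q(x)+q(y)+\tilde x\otimes x\tilde y.
\end{equation}
Set $\Omega=q(\w)$, and write it uniquely as $\sum_j\alpha_j\otimes e_j$. We identify $(P\otimes R)_H$ with $P$ by $u\otimes r\mapsto\bar ru$, and denote the exchange of two tensor factors by $\top$.

\begin{lemma}\label{L:Omega}
The element $\Omega$ is fixed by $\Mod(S)$ and satisfies $\Omega+\Omega^\top=\w\otimes\w$. For $x\in F'$ we have $(1\otimes\partial)q(x)=\tilde x$. The $\alpha_j$ form a basis of $Q\otimes_RP$.
\end{lemma}

\begin{proof}
Let $\psi\in\Mod(S)$. By \eqref{E:q}, each of the functions
$$q(\psi x)-\psi q(x),\qquad q(x)+q(x)^\top-\tilde x\otimes\tilde x,\qquad(1\otimes\partial)q(x)-x^{-1}\tilde x$$
is a homomorphism from $F$ to an abelian group, and so vanishes on $F'$. This proves the first three assertions. Modulo the augmentation ideal, $\Theta$ is the usual Magnus expansion and $\Omega$ becomes $\sum(a_i\otimes b_i-b_i\otimes a_i)$. Hence the matrix of the $\alpha_j$ has nonzero determinant.
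\end{proof}

For a linear functional $\xi$ on $Q\otimes_RP$, put $\xi^\sharp=(1\otimes\xi)\Omega=\sum\overline{\xi(e_j)}\alpha_j$. This is a conjugate-linear bijection, so the formula
$$\lambda(u,\xi^\sharp)=\xi(u)$$
defines a nondegenerate sesquilinear form on $Q\otimes_RP$. By Lemma~\ref{L:Omega} it is $\Mod(S)$-equivariant, and $\lambda(u,\w)=\partial u$. Applying the pairing $y\otimes z\mapsto\lambda(y,v)\overline{\lambda(z,u)}$ to $\Omega+\Omega^\top=\w\otimes\w$ gives
$$\lambda(u,v)+\overline{\lambda(v,u)}=\lambda(\w,v)\overline{\lambda(\w,u)}.$$
Taking $u=\w$ shows that $\lambda(\w,v)=-\overline{\partial v}$. Thus $\lambda$ is skew-Hermitian on $V$. Its radical there is $Q\w$, since a functional vanishing on $V$ is a multiple of $\partial$. For $c\in V$ let $X_c$ be the operator $u\mapsto\lambda(u,c)c$.

For $1\le m<g$, write $S$ as the boundary connected sum of the subsurface $S^-$ carrying the first $m$ handles and the subsurface $S^+$ carrying the rest. Correspondingly $F=F^-*F^+$, $\w=\w^-\w^+$ and $P=P^-\oplus P^+$, and
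\begin{equation}\label{E:split}
\Omega=q(\w^-)+q(\w^+)+\w^-\otimes\w^+.
\end{equation}
By Lemma~\ref{L:Omega} and \eqref{E:split}, the functional $\lambda(\cdot,\w^\pm)$ equals $\partial$ on $P^\pm$ and vanishes on $P^\mp$. Let $T^\pm$ be the twist about $\partial S^\pm$ that conjugates $F^\pm$ by $\w^\pm$ and fixes $F^\mp$. It sends $\tilde x$ to $\tilde x-\partial(\tilde x)\w^\pm$ for $x\in F^\pm$, so it acts on $P$ as $1-X_{\w^\pm}$.

Let $\cC\subset A$ be the set of classes of lifts of separating curves that are neither trivial nor parallel to the boundary. These are the elements $\pm h\psi(\w^-)$ with $h\in H$, $\psi\in\Mod(S)$ and $1\le m<g$. Hence every $c\in\cC$ satisfies
$$c\notin Q\w,\qquad\lambda(P,c)\subset R,\qquad\lambda(c,c)=0,$$
and some twist $T_c\in\I$ acts as $1+X_c$. Call $c,c'\in\cC$ \emph{adjacent} if $\lambda(c,c')\ne0$.

\begin{lemma}\label{L:connected}
The set $\cC$ spans $V$, and its adjacency graph is connected. In particular every element of $\cC$ is adjacent to another.
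\end{lemma}

\begin{proof}
View $S$ as a disk with $2g$ pairwise interlaced bands. The cores give a basis $y_1,\dots,y_{2g}$ of $F$. The disk together with any two bands is a one-holed torus, so $[y_i,y_j]\in\cC$ for $i\ne j$. With $s_i=\tilde y_i/(1-y_i)$, this class is $(1-y_i)(1-y_j)(s_i-s_j)$. The differences $s_i-s_j$ span $V$.

Suppose $\cC$ is partitioned into two mutually orthogonal parts. Their spans in the nondegenerate space $V^\cl$ meet trivially. For distinct $i,j,l$, the relation $(s_i-s_j)+(s_j-s_l)=s_i-s_l$ then forces the three corresponding commutators into the same part. So one part contains every $[y_i,y_j]$. The other part lies in the radical $Q\w$ and is therefore empty.
\end{proof}

By the Birman exact sequence \cite[Chapter 4]{FM}, for every $y\in F$ some $p_y\in\I$ induces conjugation by $y$ on $\pi$. Take $m=1$ above, and put $c_0=\w^-=[a_1,b_1]$ and
\begin{equation}\label{E:push}
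p=T^-(T^+)^{-1},\qquad p^y=p_y\,p\,p_y^{-1}.
\end{equation}
Since $\w^+=c_0^{-1}$ in $\pi$, the class $p$ induces conjugation by $c_0$ on $\pi$. Hence $p^y$ induces conjugation by $yc_0y^{-1}$.

\begin{lemma}\label{L:unipotent}
For every $r\in R$, some element of $\I$ acts on $A$ by $u\mapsto u+r\lambda(u,c_0)\w$.
\end{lemma}

\begin{proof}
For $u\in A$ we have $\lambda(u,\w^+)=-\lambda(u,c_0)$, so $p(u)=u-\lambda(u,c_0)\w$. Since $p_y$ fixes $\w$ and $p_y(c_0)\in yc_0+R\w$, we get $p^y(u)=u-y^{-1}\lambda(u,c_0)\w$. The coefficients add under composition.
\end{proof}

\section{Refined Magnus Homomorphisms}

\subsection{The homomorphisms}

Fix $k\ge2$ and put $n=k+1$. We use the following facts about free Lie rings \cite[Chapter 5]{MKS}. The group $L_k=F'_k/F'_{k+1}$ is the degree $k$ part of the free Lie ring on $A$, and it embeds in $A^{\otimes k}\subset P^{\otimes k}$. The operator
$$\beta(v_1\otimes\dots\otimes v_k)=[v_1,[v_2,\dots,[v_{k-1},v_k]\dots]]$$
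lies in $\Z[\fS_k]$, maps $A^{\otimes k}$ onto $L_k$, and is multiplication by $k$ on $L_k$. Since $\Theta$ is multiplicative on $F'$, for $u\in F'_k$ the series $\Theta(u)-1$ begins in degree $k$ with the class of $u$.

For $f\in M_k$, the map $x\mapsto f(x)x^{-1}$ is a crossed homomorphism $F\to L_k$. Hence there is a unique
$$\tau_k(f)\in\Hom_R(P,L_k)\qquad\text{with}\qquad\tau_k(f)(\tilde x)=f(x)x^{-1}.$$
Its restriction to $A$ is $\tau'_k(f)$. As $M_k$ acts trivially on $L_k$, the map $\tau_k$ is a homomorphism. It is $\Mod(S)$-equivariant, and its kernel is $M_{k+1}$.

\subsection{The target}

Let $\cR=\Z[H^n/H]$, with fraction field $K$. Number the factors from $0$ to $k$, and let $t_i:R\to\cR$ be the inclusion of the $i$th factor. Since $n\ge3$, we have $t_i(H)\cap t_j(H)=1$ for $i\ne j$, and $\fS_n$ acts faithfully on $\cR$. The invariant ring $\Lambda$ is Noetherian and $\cR$ is finite over it. Let $K_0=K^{\fS_n}$ be the fraction field of $\Lambda$. Every nonzero element of $\cR$ divides a nonzero element of $\Lambda$.

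The group $(P^{\otimes n})_H$ is a free $\cR$-module on which $\fS_n$ acts semilinearly and $\I$ acts linearly, and these two actions commute. After extension of scalars to $K$ it contains
$$\cV=V_0\otimes_K\dots\otimes_KV_k,\qquad V_i=K\otimes_{t_i}V.$$
Define $V_i^\cl$ and $\cV^\cl$ in the same way from $V^\cl$. Let $\zeta\in\fS_n$ move the first tensor factor to the end, let $\beta$ act on the last $k$ factors, and put
$$\nu=1+\zeta+\dots+\zeta^k,\qquad\eta=\nu\beta.$$

Identify $\cR$ with $R^{\otimes k}$ using $t_1,\dots,t_k$. Then $\cH=\Hom_R(P,P^{\otimes k})$ is a free $\cR$-module. Its standard basis consists of the maps sending one $e_{j_0}$ to $e_{j_1}\otimes\dots\otimes e_{j_k}$ and the other $e_j$ to zero. By Lemma~\ref{L:Omega} the map
$$\cH\to(P^{\otimes n})_H,\qquad d\mapsto(1\otimes d)\Omega$$
is injective, $\cR$-linear and $\Mod(S)$-equivariant, and it becomes an isomorphism over $K$. We identify $d$ with its image. Under this identification,
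\begin{equation}\label{E:identify}
\lambda(\cdot,v_0)\,(v_1\otimes\dots\otimes v_k)\quad\text{corresponds to}\quad v_0\otimes v_1\otimes\dots\otimes v_k.
\end{equation}

\begin{definition}\label{D:target}
Let $D_k=\{d\in\Hom_R(P,L_k):\zeta d=d\}$. The last $k$ factors of such an element lie in $V$, so by symmetry $D_k\subset\cV$. Let $D_k^\w$ be the kernel of $D_k\to\cV^\cl$.
\end{definition}

Since $\Lambda$ commutes with $\beta$ and $\zeta$, both groups are $\Lambda$-submodules of $\cH$. In particular they are finitely generated.

\begin{proposition}\label{P:cyclic}
The image $U_k$ of $\tau_k$ is contained in $D_k$.
\end{proposition}

\begin{proof}
Let $f\in M_k$ and $d=\tau_k(f)$. Then $d(\w)=0$. From $\Theta(f(x))=\Theta(f(x)x^{-1})\Theta(x)$ we see that $\Theta(f(x))-\Theta(x)$ begins in degree $k$ with $d(\tilde x)$. Let $E(x)$ be the class of its degree $n$ term in $(P^{\otimes n})_H$. The product rule for $\Theta$ gives
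$$E(xy)=E(x)+E(y)+d(\tilde x)\otimes x\tilde y+\tilde x\otimes x\,d(\tilde y).$$
By \eqref{E:q}, the function $E(x)-(d\otimes1+1\otimes d)q(x)$ is a homomorphism, so it vanishes at $\w$. Since $E(\w)=0$, we obtain
$$(1\otimes d)\Omega=-(d\otimes1)\Omega=(d\otimes1)(\Omega^\top-\w\otimes\w)=\zeta(1\otimes d)\Omega.\qedhere$$
\end{proof}

\begin{lemma}\label{L:target}
\begin{enumerate}
\item The $\Lambda$-ranks of $D_k$ and $D_k^\w$ are $(k-1)!\,(2g-1)^n$ and $(k-1)!\,\bigl((2g-1)^n-(2g-2)^n\bigr)$.
\item We have $D_k\subset\eta(\cV)$ and $D_k^\w\subset\eta(\w\otimes V_1\otimes\dots\otimes V_k)$.
\item If $v_0,\dots,v_k\in\cC\cup H\w$, then $\eta(v_0\otimes\dots\otimes v_k)\in D_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearing denominators shows that $K_0D_k$ is the space of solutions in $\cV$ of the equations $\beta x=kx$ and $\zeta x=x$. Likewise $K_0D_k^\w$ is their solution space in $\ker(\cV\to\cV^\cl)$. By Galois descent and the normal basis theorem, an $r$-dimensional $K$-space with a semilinear action of $\fS_n$ is a free $K_0[\fS_n]$-module of rank $r$. So it suffices to solve the equations in the regular representation.

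Realize that representation as the span of the multilinear words in $n$ letters. The solutions of $\beta x=kx$ are the sums of terms $v\otimes\ell$, with $v$ a letter and $\ell$ a Lie element in the other letters. They form a space of dimension $n(k-1)!$. On this space $1-\zeta$ is the Lie bracket, whose image is the space of multilinear Lie elements, of dimension $k!$. The kernel has dimension $(k-1)!$.

(2) On $D_k$ the operator $\eta$ is multiplication by $nk$, which gives the first inclusion. For the second, choose a complement to $Q\w$ in $V$. This decomposes $\cV$ according to the set of positions occupied by $\w$. Write $x\in D_k^\w$ as $\sum_{j\ge1}x^{(j)}$, where $\w$ occupies exactly $j$ positions in $x^{(j)}$. Let $y^{(j)}$ be the part of $x^{(j)}$ in which $\w$ occupies position $0$. Then $\beta y^{(j)}=ky^{(j)}$ and $\nu y^{(j)}=jx^{(j)}$. Hence $x=\eta\bigl(\sum y^{(j)}/jk\bigr)$.

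(3) Treat the $v_i$ as distinct letters. Modulo rotation of words, $x[y,z]$ equals $[x,y]z$. So for each $i$, the element $\beta(v_0\otimes\dots\otimes v_k)$ equals $v_i\otimes\ell_i$ modulo rotation, where $\ell_i$ is a Lie monomial in the other letters. Sorting words by their first letter gives $\eta(v_0\otimes\dots\otimes v_k)=\sum_iv_i\otimes\ell_i$. By \eqref{E:identify} this is the map $\sum\lambda(\cdot,v_i)\ell_i\in\Hom_R(P,L_k)$, and it is fixed by $\zeta$.
\end{proof}

\section{Algebraic Tools}

\subsection{Growth of modules and ideals}

For $h\in H$ let $|h|$ be the largest absolute value of an exponent of $h$ in the basis $x_j$. Let $\cR(N)$ be spanned by the monomials $(h_0,\dots,h_k)$ with $|h_ih_j^{-1}|\le N$ for all $i,j$. It is $\fS_n$-invariant, and $\cR(N)\cR(N')\subset\cR(N+N')$. Counting one coordinate of $H$ at a time,
$$\rk\cR(N)=\bigl((N+1)^n-N^n\bigr)^{2g}=n^{2g}N^{2gk}+O(N^{2gk-1}).$$
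For a subgroup $X\subset\cH$, let $X(N)$ consist of the elements of $X$ whose standard coordinates lie in $\cR(N)$.

\begin{lemma}\label{L:count}
If $X\subset\cH$ is a $\Lambda$-submodule of rank $r$, then
$$\rk X(N)=\frac r{n!}\,n^{2g}N^{2gk}+O(N^{2gk-1}).$$
\end{lemma}

\begin{proof}
Orbit sums show that $\Lambda\cap\cR(N)$ has rank at least $\rk\cR(N)/n!$. Multiplying it by $r$ independent elements of $X$ gives the lower bound. The $\Lambda$-rank of $\cH$ is $n!(2g)^n$, so there is a submodule $X'$ of rank $n!(2g)^n-r$ with $X\cap X'=0$. Then $\rk X(N)+\rk X'(N)\le(2g)^n\rk\cR(N)$, and the lower bound for $X'$ gives the upper bound for $X$.
\end{proof}

We need the following theorem of Bergman \cite{Ber} and Bieri and Groves \cite{BG}; see also \cite[Chapter 3]{MS}. Let $\Gamma$ be a lattice, and let $J\subset\C[\Gamma]$ be a proper ideal whose quotient has Krull dimension $e$. Consider the $\chi\in\Hom(\Gamma,\mathbb R)$ whose minimum on the support of each nonzero element of $J$ is attained at least twice. These form a finite union of polyhedral cones, and the largest dimension of a cone is $e$.

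\begin{lemma}\label{L:ideal}
Let $J\subset\cR$ be a nonzero $\Sp_{2g}(\Z)$-invariant ideal. Then the image of $\cR(N)$ in $\cR/J$ has rank $O(N^{2g(k-1)})$.
\end{lemma}

\begin{proof}
We may assume that $\C\otimes\cR/J$ is nonzero. Its dimension $e$ is less than $2gk$. The union of cones attached to $J$ is $\Sp_{2g}(\Z)$-invariant. Hence that group permutes the finitely many linear spans of the $e$-dimensional cones.

Such a span is preserved by a nonzero power of every integral transvection, and so by the Lie algebra $\mathfrak{sp}_{2g}(\mathbb R)$. The ambient representation is a sum of $k$ copies of the irreducible representation $\mathbb R^{2g}$. Thus $2g$ divides $e$, and $e\le2g(k-1)$. Finally, $\cR(N)$ is spanned by monomials of degree $O(N)$ in a fixed set of ring generators, so its image has rank $O(N^e)$.
\end{proof}

\subsection{The Torelli action on tensor powers}

\begin{lemma}\label{L:subspace}
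Let $W\subset\cV$ be an $\I$-invariant $K$-subspace and let $c\in\cC$. If $\w\otimes c^{\otimes k}\in W$, then $\w\otimes V_1\otimes\dots\otimes V_k\subset W$. If $c^{\otimes n}\in W$, then $W=\cV$.
\end{lemma}

\begin{proof}
For $u\in\cC$ let $X_u^{(i)}$ denote $X_u$ acting on the $i$th factor. As $X_u^2=0$, the operator $T_u$ is unipotent on $\cV$ with logarithm $\sum_iX_u^{(i)}$. So this sum preserves $W$.

Choose $v\in\cC$ adjacent to $u$ and put $\mu=\lambda(u,v)\lambda(v,u)$, so that $X_uX_vX_u=\mu X_u$. The operators $Z_m=\sum_it_i(\mu)^mX_u^{(i)}$ satisfy
$$\bigl[Z_m,[Z_0,\textstyle\sum_iX_v^{(i)}]\bigr]=-2Z_{m+1}.$$
By induction they all preserve $W$. The element $\mu\in R$ is nonzero. It has augmentation zero because the coordinates of every element of $A$ do. So $\mu$ is not constant, and the $t_i(\mu)$ are distinct. By the Vandermonde determinant, each $X_u^{(i)}$ preserves $W$.

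Consequently, in a pure tensor lying in $W$, a factor belonging to $\cC$ can be replaced by any adjacent element. Both statements now follow from Lemma~\ref{L:connected}.
\end{proof}

The group $U_k$ is invariant under $\I$ but need not be a $\Lambda$-module. The next lemma imitates multiplication by polynomials using $\Z[\I]$. Suppose $g\ge3$ and take the splitting of Section 2 with $m=2$. Then $S^-$ has genus two and its boundary $w=\w^-$ lies in $\cC$. Let $H^-\subset H$, $\cR^-\subset\cR$ and $\Lambda^-\subset\Lambda$ be the objects attached to $S^-$.

\begin{lemma}\label{L:multiplier}
Let $g\ge3$, and let $\fm$ be the set of $\phi\in\cR$ with $\phi w^{\otimes n}\in\Z[\I]w^{\otimes n}$. Then the additive span $\fm\cR^-$ contains a nonzero ideal of $\cR$.
\end{lemma}

\begin{proof}
For $c,c'\in\cC$ let $\fm(c,c')$ be the group of $\phi\in\cR$ with $\phi c'^{\otimes n}\in\Z[\I]c^{\otimes n}$. Then
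$$\fm(c,c')\,\fm(c',c'')\subset\fm(c,c''),$$
and in particular $\fm=\fm(w,w)$ is a ring. Put $\Nm(r)=\prod_it_i(r)$, so that $(rv)^{\otimes n}=\Nm(r)v^{\otimes n}$.

If $\psi\in\I$ satisfies $\psi u=u+v$ and $\psi v=v$, then taking the $n$th finite difference of $j\mapsto(u+jv)^{\otimes n}$ gives
\begin{equation}\label{E:difference}
(\psi-1)^nu^{\otimes n}=n!\,v^{\otimes n}.
\end{equation}
With $\psi=T_{c'}$ this shows that $n!\Nm(\lambda(c,c'))\in\fm(c,c')$. By Lemma~\ref{L:connected}, every $\fm(c,c')$ is nonzero.

Now apply Lemmas~\ref{L:connected} and~\ref{L:unipotent} to the surface $S^-$, and extend mapping classes by the identity. We obtain $u\in\cC$ and a nonzero $\delta\in\Z[H^-]$ with the following property. For every $r\in\Z[H^-]$, some element of $\I$ fixes $w$ and sends $u$ to $u+r\delta w$. By \eqref{E:difference}, $\fm(u,w)$ contains $n!\Nm(\delta)\Nm(r)$. The polarization identity
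$$\sum_{E\subset\{0,\dots,k\}}(-1)^{n-|E|}\Nm\Bigl(\sum_{j\in E}r_j\Bigr)=\sum_{\sigma\in\fS_n}\prod_it_i(r_{\sigma(i)})$$
shows that the span of the $\Nm(r)$ contains $n!\Lambda^-$. So $\fm(u,w)$ contains a nonzero multiple of $\Lambda^-$.

For any $\psi\in\Mod(S)$ it follows that $\fm(\psi u,\psi w)$ contains a nonzero multiple of $\psi(\Lambda^-)$. Multiplying by nonzero elements of $\fm(w,\psi u)$ and $\fm(\psi w,w)$, we see that $\fm$ does too. For $2\le j\le g$ choose $\psi_j$ with $\psi_j(H^-)=\langle a_1,b_1,a_j,b_j\rangle$, and let $\Lambda'$ be the ring generated by the $\psi_j(\Lambda^-)$. Since $\fm$ is a ring, it contains a nonzero multiple of $\Lambda'$.

It remains to show that the ring $\cR'=\Lambda'\cR^-$ contains a nonzero ideal of $\cR$. Each generator $t_i(x_l)^{\pm1}$ of $\cR$ is integral over $\Lambda'$, so $\cR$ is finite over $\cR'$. No nontrivial permutation fixes all the elements $t_i(a_1)\in\cR^-$. By Galois theory, these elements generate the fraction field of $\psi_j(\cR^-)$ over that of $\psi_j(\Lambda^-)$. Hence $\cR'$ has fraction field $K$. A common denominator $\kappa\in\cR'$ for a finite set of module generators of $\cR$ satisfies $\kappa\cR\subset\cR'$.
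\end{proof}

\section{Main Results}

\subsection{Constructing elements of $M_k$ by pushing the boundary}

Define
$$W=\{v\in\cV:\ \eta(\phi\cR v)\subset U_k\text{ for some nonzero }\phi\in\cR\}.$$
This is a $K$-subspace of $\cV$. It is $\I$-invariant, because $\I$ preserves $U_k$ and commutes with $\cR$ and $\eta$. We will show that $W=\cV$ when $g\ge3$.

\begin{lemma}\label{L:inner}
Suppose $f\in M_k$ induces conjugation by $\gamma\in\pi'_k$ on $\pi$. Then the image of $\tau_k(f)$ in $V_0\otimes V_1^\cl\otimes\dots\otimes V_k^\cl$ is $-\w\otimes\gamma$. In particular $\tau_k(f)\in D_k^\w$.
\end{lemma}

\begin{proof}
In $\pi'_k/\pi'_{k+1}\subset(A^\cl)^{\otimes k}$, the class of $f(x)x^{-1}=[\gamma,x]$ is $(1-x)\gamma=-\lambda(\tilde x,\w)\gamma$. Now apply \eqref{E:identify}.
\end{proof}

\begin{proposition}\label{P:seed}
For $g\ge2$ we have $\w\otimes V_1\otimes\dots\otimes V_k\subset W$.
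\end{proposition}

\begin{proof}
Use the notation of \eqref{E:push}, and let $B\subset F'$ be the normal closure of $\w^-$ and $\w^+$. Let $G$ be the group of mapping classes that preserve $B$ and act trivially on both $F/B$ and $B/B_2$.

The class $p$ acts trivially on $F/B$ and fixes $\w^\pm$. It therefore fixes every conjugate of $\w^\pm$ modulo $B_2$, and so $p\in G$. Each $p_y$ preserves $B$, since $B$ is the preimage of a normal subgroup of $\pi$. Hence $p^y\in G$.

In $F\rtimes G$ we have $[G,F]\subset B$ and $[G,B_j]\subset B_{j+1}$. The three subgroups lemma gives $[G_i,B_j]\subset B_{i+j}$ by induction on $i$. A second induction gives $[G_i,F]\subset B_i$, since $[G,[G_i,F]]$ and $[G_i,[G,F]]$ both lie in $B_{i+1}$. Thus $G_k\subset M_k$.

Given $y_1,\dots,y_k\in F$, let
$$f=[p^{y_1},[p^{y_2},\dots,[p^{y_{k-1}},p^{y_k}]\dots]]\in M_k,\qquad\phi=t_1(y_1)\cdots t_k(y_k).$$
On $\pi$, the class $f$ induces conjugation by an element of $\pi'_k$ with class $\beta(y_1c_0\otimes\dots\otimes y_kc_0)$. By Lemma~\ref{L:inner}, the element
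$$z=\tau_k(f)+\eta(\phi\,\w\otimes c_0^{\otimes k})$$
vanishes in $V_0\otimes V_1^\cl\otimes\dots\otimes V_k^\cl$. Choose a complement to $Q\w$ in $V$ and decompose $\cV$ as in Lemma~\ref{L:target}. Then $z$ has no component in which $\w$ is absent from the last $k$ positions. Since $\zeta z=z$, every component of $z$ has $\w$ in at least two positions.

Choose $c\in\cC$ adjacent to $c_0$ and put $\delta=\lambda(c_0,c)$. As $T_c$ fixes $\w$, the element $T_c^jz$ is a polynomial in $j$ of degree at most $k-1$. Hence $(T_c-1)^kz=0$. As in \eqref{E:difference},
$$-(T_c-1)^k\tau_k(f)=\eta\bigl(k!\,\phi\,\w\otimes(\delta c)^{\otimes k}\bigr).$$
The left side lies in $U_k$, and the monomials $\phi$ span $\cR$. Therefore $\w\otimes c^{\otimes k}\in W$, and Lemma~\ref{L:subspace} completes the proof.
\end{proof}

\begin{theorem}\label{T:generic}
Let $k\ge2$. If $g\ge3$, there is a nonzero $\Delta\in\Lambda$ with $\Delta D_k\subset U_k\subset D_k$. If $g\ge2$, there is a nonzero $\Delta\in\Lambda$ with $\Delta D^\w_k\subset U_k$.
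\end{theorem}

\begin{proof}
Suppose a $\Lambda$-module $X$ is generated by finitely many elements $\eta(v_j)$ with $v_j\in W$. Choose a nonzero $\Delta\in\Lambda$ with $\eta(\Delta\cR v_j)\subset U_k$ for all $j$. Since $\Lambda$ commutes with $\eta$, we get $\Delta X\subset U_k$. By Lemma~\ref{L:target}(2) and Proposition~\ref{P:seed}, this proves the second statement. For the first, it suffices to prove $W=\cV$ when $g\ge3$.

Let $S^-$ be the genus two subsurface of Lemma~\ref{L:multiplier}, with boundary $w$. An element of $M_k(S^-)$, extended by the identity, lies in $M_k$. Its image under $\tau_k$ keeps its values on $e_1,\dots,e_4$ and vanishes on $P^+$. By \eqref{E:split} it is represented by the same tensor as before.

Proposition~\ref{P:seed} for $S^-$ applies in particular to $w^{\otimes n}$. It gives a nonzero $\phi\in\cR^-$ with
$$\eta(\phi\cR^-w^{\otimes n})\subset U_k.$$
Acting by $\Z[\I]$ yields $\eta(\phi\,\fm\cR^-w^{\otimes n})\subset U_k$. By Lemma~\ref{L:multiplier}, $w^{\otimes n}\in W$. Since $w\in\cC$, Lemma~\ref{L:subspace} gives $W=\cV$.
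\end{proof}

\subsection{Trace computations}\label{S:trace}

We now find a lower bound for the cokernel. Let $s\ge1$, and let $\rho:F\to\mathrm{GL}_m(\C[[\epsilon]])$ be a representation with $\rho(F')\equiv1$ modulo $\epsilon^s$. For $v_1,\dots,v_{k-1}\in A$ and $r\in R$, choose lifts to $F'$ and $\Z[F]$, and put
$$\langle v_1,\dots,v_{k-1};r\rangle=\tr\bigl((\rho(v_1)-1)\cdots(\rho(v_{k-1})-1)\rho(r)\bigr)\mod\epsilon^{sk}.$$
This is multilinear and independent of the lifts. Let $e_j^*$ be the coordinate functionals on $P$. For $d\in\Hom_R(P,A^{\otimes k})$, write $d(e_j)=\sum v_1\otimes\dots\otimes v_k$ and define
$$\Tr_\rho(d)=\sum_j\sum\langle v_1,\dots,v_{k-1};e_j^*(v_k)\rangle.$$
Cyclicity of the trace gives $\langle hv_1,\dots,hv_{k-1};r\rangle=\langle v_1,\dots,v_{k-1};r\rangle$ for $h\in H$. Hence, by \eqref{E:identify}, for $v_i\in\cC\cup H\w$ we have
\begin{equation}\label{E:contract}
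\Tr_\rho(v_0\otimes\dots\otimes v_k)=\langle v_1,\dots,v_{k-1};\lambda(v_k,v_0)\rangle.
\end{equation}

\begin{lemma}\label{L:trace}
Each $\Tr_\rho$ vanishes on $U_k$.
\end{lemma}

\begin{proof}
Let $f\in M_k$, and let $\Jac(f)=(\partial f(x_j)/\partial x_l)$ be its Fox Jacobian over $\Z[F]$. Write $f$ as a product of Nielsen automorphisms. The chain rule expresses $\Jac(f)$ as a product of elementary matrices, permutation matrices, and diagonal matrices with entries in $\pm F$. So there is $y\in\pm F$ with $\det\rho(\Jac(f))=\det\rho(y)$ for every representation $\rho$ over a commutative ring. Taking the abelianization $F\to R^\times$, under which $\Jac(f)$ becomes the identity, shows that $y\in F'$. Thus $\det\rho(\Jac(f))=1$.

Write $f(x_j)=u_jx_j$, and let $\sum v_1\otimes\dots\otimes v_k$ be the class of $u_j\in F'_k$. Modulo the $(k+1)$st power of the augmentation ideal of $\Z[F']$, we have $u_j-1\equiv\sum(v_1-1)\cdots(v_k-1)$. Let $\mathfrak r=\ker(\Z[F]\to R)$. Differentiating gives
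$$(\Jac(f)-1)_{jl}\equiv\sum(v_1-1)\cdots(v_{k-1}-1)\frac{\partial v_k}{\partial x_l}\mod\mathfrak r^k.$$
Hence $\rho(\Jac(f))\equiv1$ modulo $\epsilon^{s(k-1)}$. Since $2(k-1)\ge k$, its determinant is $1+\Tr_\rho(\tau_k(f))$ modulo $\epsilon^{sk}$.
\end{proof}

\begin{proposition}\label{P:lower}
For $g\ge2$, the rank of $D_k(N)/U_k(N)$ is at least a positive constant times $N^{2g(k-1)}$ for large $N$.
\end{proposition}

\begin{proof}
Put $Y=\rho(\w)-1$, and for $r_i\in R$ let
$$\Phi_\rho(r_1,\dots,r_{k-1})=\tr\bigl(Y\rho(r_1)\cdots Y\rho(r_{k-1})\bigr)\mod\epsilon^{sk}.$$
On $H^{k-1}$ this is constant on orbits of the cyclic shift. We claim that distinct orbits, other than that of $(1,\dots,1)$, give linearly independent functions of $\rho$.

For $k\ge3$ take $m=k-1$ and $s=1$. Choose characters $\chi_i:H\to\C^\times$, indexed by $\Z/m$, with $\chi_{i-1}\ne\chi_i$. The coordinates of $\w$ do not all vanish at a nontrivial character. So there are maps $\xi_i:P\to\C$, linear over $\chi_{i-1}\chi_i^{-1}$, with $\xi_i(\w)=1$. Using matrix units $E_{i,j}$, define
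$$\rho(x_j)=\Bigl(1+\epsilon\sum_i\xi_i(e_j)E_{i-1,i}\Bigr)\operatorname{diag}(\chi_i(x_j)).$$
Then $Y\equiv\epsilon\sum E_{i-1,i}$ modulo $\epsilon^2$, and
$$\Phi_\rho(h_1,\dots,h_m)=\epsilon^m\sum_{i\in\Z/m}\chi_{i+1}(h_1)\cdots\chi_{i+m}(h_m).$$
These are sums over disjoint sets of monomials in the $\chi_i$, so they are independent.

For $k=2$ take $m=s=2$ and $\rho(x_j)=\chi(x_j)\exp(\epsilon Z(x_j))$. Here $\chi$ is a character and $Z:H\to\mathfrak{sl}_2(\C)$ is a homomorphism. Then $Y\equiv\epsilon^2\sum[Z(a_i),Z(b_i)]$ modulo $\epsilon^3$. Also $\tr Y=-\det Y$ is divisible by $\epsilon^4$, because $\det(1+Y)=1$. Hence
$$\Phi_\rho(h)=\epsilon^3\chi(h)\sum_i\tr\bigl([Z(a_i),Z(b_i)]Z(h)\bigr).$$
The last sum is a volume form on $\mathfrak{sl}_2$ evaluated on the image of $h\wedge\sum a_i\wedge b_i\in\bigwedge^3H$. For $h\ne1$ this $3$-vector is nonzero, as $g\ge2$. So the sum is a nonzero polynomial in $Z$, and varying $\chi$ proves the claim.

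Fix adjacent $u,v\in\cC$ and put $\delta=\lambda(v,u)$. For $\mathbf h=(h_1,\dots,h_{k-1})$, set $z_1=1$ and $z_{i+1}=z_ih_i$, and let
$$d_{\mathbf h}=\eta(u\otimes z_1\w\otimes\dots\otimes z_{k-1}\w\otimes z_kv).$$
This lies in $D_k$ by Lemma~\ref{L:target}(3). Since $\w$ is in the radical, only two words contribute to \eqref{E:contract}. They are the word displayed inside $\eta$, with coefficient $1$, and its reverse, with coefficient $(-1)^{k-1}$. Therefore
$$\Tr_\rho(d_{\mathbf h})=\Phi_\rho(h_1,\dots,h_{k-2},h_{k-1}\delta)+(-1)^k\Phi_\rho(h_{k-2}^{-1},\dots,h_1^{-1},h_{k-1}^{-1}\bar\delta).$$

Let $L$ be an integer exceeding $|h|$ for every monomial $h$ of $\delta$. Restrict the $a_1$-exponent of $h_i$ to $[3iL,(3i+1)L]$ and its other exponents to $[0,L]$. The tuples arising from the first term then have positive, strictly increasing $a_1$-exponents. Those arising from the second have negative $a_1$-exponents. So no tuple of the first kind shares its orbit with another tuple that occurs.

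If $\sum m_{\mathbf h}d_{\mathbf h}\in U_k$, then Lemma~\ref{L:trace} and the claim give $\sum m_{\mathbf h}\,h_1\otimes\dots\otimes h_{k-1}\delta=0$ in the domain $R^{\otimes(k-1)}$. Hence all $m_{\mathbf h}$ vanish. We have found $(L+1)^{2g(k-1)}$ elements of $D_k(O(L))$ that are independent modulo $U_k$.
\end{proof}

\subsection{Size of the Magnus subgroup quotients}

In genus two there is one further obstruction. Let $\iota\in\Mod(S)$ be a lift of the hyperelliptic involution of the closed surface. That involution is central in the closed mapping class group and acts on $H$ by inversion \cite{FM}.

\begin{lemma}\label{L:hyperelliptic}
If $g=2$, then $\iota d-d\in D_k^\w$ for every $d\in U_k$.
\end{lemma}

\begin{proof}
Let $d=\tau_k(f)$. The commutator $[\iota,f]\in M_k$ induces conjugation on $\pi$ by some element $\gamma$, which is central modulo $\pi'_k$. As $\gamma$ acts trivially on the nonzero torsion free module $A^\cl$, we have $\gamma\in\pi'$.

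Suppose $\gamma\in\pi'_j$ with $1\le j<k$. Its class in $(A^\cl)^{\otimes j}$ is $H$-invariant. But $A^\cl$ embeds in a free $R$-module, so $(A^\cl)^{\otimes j}$ does too, and it has no nonzero invariants. Thus $\gamma\in\pi'_{j+1}$. By induction $\gamma\in\pi'_k$, and Lemma~\ref{L:inner} applies to $\tau_k([\iota,f])=\iota d-d$.
\end{proof}

\begin{theorem}\label{T:growth}
Let $g\ge2$, $k\ge2$ and $C=\frac1k(2g-1)^{k+1}(k+1)^{2g-1}$. The rank of $D_k(N)$ is $CN^{2gk}+O(N^{2gk-1})$. If $g\ge3$, then
$$\rk U_k(N)=CN^{2gk}+O(N^{2gk-1}),\qquad \rk \frac{D_k(N)}{U_k(N)}\asymp N^{2g(k-1)}.$$
If $g=2$, then
$$\rk U_k(N)\ge\bigl(1-(\tfrac23)^{k+1}\bigr)CN^{4k}-O(N^{4k-1}),\qquad \rk \frac{D_k(N)}{U_k(N)}\asymp N^{4k}.$$
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:count} to $D_k$, $\Delta D_k$ and $\Delta D_k^\w$, whose ranks are given by Lemma~\ref{L:target}(1). Together with Theorem~\ref{T:generic}, this proves the estimates for $D_k(N)$ and $U_k(N)$.

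Suppose $g\ge3$. The lower bound for the cokernel is Proposition~\ref{P:lower}. For the upper bound, consider the ideal
$$J=\{\phi\in\Lambda:\phi D_k\subset U_k\}.$$
It is nonzero by Theorem~\ref{T:generic}. It is $\Sp_{2g}(\Z)$-invariant because $\Mod(S)$ preserves $D_k$ and $U_k$. By the Artin--Rees lemma there is an $m$ with
$$D_k\cap J^m\cH\subset JD_k\subset U_k.$$
So the rank of $D_k(N)/U_k(N)$ is at most the rank of the image of $\cH(N)$ in $\cH/J^m\cH$. This is $O(N^{2g(k-1)})$ by Lemma~\ref{L:ideal}, applied to $J^m\cR$.

Suppose $g=2$. Only the lower bound for the cokernel remains. The element $\phi_0=\sum_it_i(a_1-a_1^{-1})\in\Lambda$ is nonzero and satisfies $\iota\phi_0=-\phi_0$. By Lemma~\ref{L:target}(1) we may choose $d\in D_k\setminus D_k^\w$. At least one of $d-\iota d$ and $\phi_0(d+\iota d)$ has nonzero image in $\cV^\cl$; call it $d_0$. The square of $\iota$ induces an inner automorphism of $\pi$, which acts on $V^\cl$ by an element of $H$ and hence trivially on $\cV^\cl$. So $\iota$ negates the image of $d_0$.

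By Lemma~\ref{L:hyperelliptic}, $\phi d_0\notin U_k$ for every nonzero $\iota$-invariant $\phi\in\Lambda$. Orbit sums show that the $\iota$-invariants in $\Lambda\cap\cR(N)$ have rank at least $\rk\cR(N)/(2\cdot n!)$. This gives the required bound.
\end{proof}

Finally we return to McNeill's homomorphisms. Since $\tau'_k(f)(\w)=0$, the hypothesis on $u$ below is necessary.

\begin{corollary}\label{C:infinite}
Let $g\ge2$ and $k\ge2$. For every $u\in F'/F''$ outside $\Z[H]\w$, the map $\tau'_k(-)(u)$ sends $M_k/M_{k+1}$ onto a free abelian group of infinite rank.
\end{corollary}

\begin{proof}
As $A^\cl$ is torsion free, $u\notin Q\w$. By Lemma~\ref{L:connected} there is $c\in\cC$ with $\lambda(u,c)\ne0$. Choose distinct $h_1,\dots,h_k\in H$ and let $d=\eta(c\otimes h_1\w\otimes\dots\otimes h_k\w)$, which lies in $D_k^\w$ by Lemma~\ref{L:target}(3). Since $\lambda(u,\w)=0$,
$$d(u)=\lambda(u,c)\,\beta(h_1\w\otimes\dots\otimes h_k\w).$$
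This is nonzero, because the $h_i\w$ are independent over $\Z$ and $P^{\otimes k}$ is a free $R$-module. Evaluation at $u$ is an $\cR$-linear map from $\cH$ to the free $\cR$-module $P^{\otimes k}$. By Theorem~\ref{T:generic}, the image of $\tau'_k(-)(u)$ contains $\Lambda\Delta\,d(u)\cong\Lambda$, which has infinite rank. The image is free abelian because $L_k$ is.
\end{proof}

\end{document}
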